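# A short proof of the Calabi–Yau property of deformed Calabi–Yau completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Keller's theorem on deformed Calabi–Yau completions, in the corrected form due to Yeung, for all smooth dg categories over a commutative ring. The proof takes place in the ordinary Hochschild complex. Cap product with one explicit cycle makes two squares commute strictly, and the five lemma concludes. The argument also applies to deformation parameters with no negative cyclic lift: every deformed completion is twisted Calabi–Yau, and the twist is an explicit translation.

## 1. Introduction

### Setting

Let $k$ be a commutative ring and $n$ an integer. Complexes are graded homologically. As in [K1], dg categories are small and have morphism complexes that are cofibrant over $k$.

For a dg category $E$, put $E^e=E\otimes E^{op}$ and $E^!=\operatorname{RHom}_{E^e}(E,E^e)$. Suppose that $E$ is *smooth*, that is, perfect over $E^e$. Then a class $\xi\in HH_n(E)$ is the same as a morphism $\xi^\sharp:\Sigma^nE^!\to E$ in $D(E^e)$. The class is *non-degenerate* if $\xi^\sharp$ is invertible.

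We call $E$ *$n$-Calabi–Yau* if a non-degenerate class exists. The self-duality of $\xi^\sharp$ required in [K1] is automatic (§2.4). An *$n$-Calabi–Yau structure* is a class in $HC_n^-(E)$ whose image in $HH_n(E)$ is non-degenerate. A negative cyclic class is *exact* if it lies in the image of Connes' map $B:HC_{*-1}\to HC^-_*$, or equivalently if it vanishes in periodic cyclic homology.

Fix a smooth dg category $A$ and a cofibrant replacement $\theta$ of $\Sigma^{n-1}A^!$. Duality gives isomorphisms, made explicit in §2.3,
$$H_j\operatorname{Hom}_{A^e}(\theta,A)\cong HH_{n-1+j}(A).\tag{1}$$
So a class $c\in HH_{n-2}(A)$ is represented by a closed bimodule map $\delta:\theta\to A$ of degree $-1$. The *deformed Calabi–Yau completion* is
$$\Pi=\Pi_n(A,c)=A\oplus\theta\oplus(\theta\otimes_A\theta)\oplus\cdots,\qquad dx=d_\theta x+\delta(x)\quad(x\in\theta).$$

### Previous results

The main theorem of [K1] (Theorem 5.2, and Theorem 4.8 for $c=0$) asserts that $\Pi$ is smooth and $n$-Calabi–Yau. Van den Bergh's appendix to [K1] proves this for Ginzburg dg algebras using double Poisson brackets.

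For arbitrary $c$ the Calabi–Yau assertion is **false**, as Yeung showed [Y]; see also the erratum [K2] and Example 2 below. Yeung's corrected theorem says that a lift $\tilde c\in HC^-_{n-2}(A)$ of $c$ gives an $n$-Calabi–Yau structure on $\Pi$, which is exact if $\tilde c$ is. The proofs known to me are the following.

- Yeung [Y] proved it first for finitely cellular $A$, and in a later version for all smooth $A$. He uses a special small model of the negative cyclic complex, developed in a separate paper. In the general case he tracks homotopies through the constructions.
- Keller [K2] treats $c=0$ for all smooth $A$, by means of a small complex that computes the cyclic homology of a tensor category.
- Bozec, Calaque and Scherotzke [BCS, §5] treat all smooth $A$ by composing Calabi–Yau cospans. This rests on the relative Calabi–Yau structures and the gluing theorem of Brav and Dyckerhoff [BD].

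### The result

By (1), the class $Bc\in HH_{n-1}(A)$ is represented by a closed map $\mu:\theta\to A$ of degree $0$. The translation
$$\sigma(a)=a\quad(a\in A),\qquad \sigma(x)=x-\mu(x)\quad(x\in\theta)$$
is a dg automorphism of $\Pi$, because $\mu$ is closed. For a $\Pi$-bimodule $M$, let ${}_\sigma M$ be $M$ with its left action twisted by $\sigma$.

**Theorem.** *Let $A$ be a smooth dg category and let $c\in HH_{n-2}(A)$ be arbitrary.*

**(a)** *$\Pi$ is smooth, and $\Sigma^n\Pi^!\cong{}_\sigma\Pi$ in $D(\Pi^e)$.*

**(b)** *If $Bc=0$ in $HH_{n-1}(A)$, then $\Pi$ is $n$-Calabi–Yau.*

**(c)** *Every lift $\tilde c\in HC^-_{n-2}(A)$ of $c$ gives an $n$-Calabi–Yau structure on $\Pi$, which is exact if $\tilde c$ is exact.*

### What is new

Part (c) is the Keller–Yeung theorem in full generality, and what is new is its proof. I have not found (a) or (b) in the literature in this generality. Part (a) repairs Keller's original statement without any hypothesis on $c$. The hypothesis of (b) is strictly weaker than the existence of a lift (Example 3).

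Several ingredients are borrowed. The standard exact sequence (8) is also the starting point of [K1]. Applying $B$ to the Casimir element, and aiming at a five-lemma argument, are ideas from [Y] and [K2]. The use of a negative cyclic lift is due to [Y], following [TV].

The hard step has been to show that the resulting class respects the triangles needed for the five lemma. Yeung calls this "triangularity". He explains in the introduction to [Y] that he uses his small model because this step is difficult with the usual Connes operator, even for $c=0$.

Our observation is that, with the usual operator, the *cap product* is triangular on inspection. If $\omega$ is the Casimir cycle, each word in $B\omega$ has exactly one letter from $\theta$. The words that begin with this letter give one half of the duality. The words that end with it give the other half. No other term contributes to either half, so the deformation needs no extra work. We use no special model of cyclic homology and no gluing theorem, and we do not reduce to the case $c=0$.

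Section 2 recalls standard facts and fixes signs. Section 3 is the proof. No result of [K1], [K2], [Y], [BCS] or [BD] is used.

## 2. Standard facts and notation

We write formulas as for dg algebras. For dg categories, tensors consist of composable morphisms, $1$ is the appropriate identity, and the free bimodule $E^e$ stands for the family of representable bimodules. The symbol $s$ has degree $1$, and the Koszul sign rule is in force. A quasi-isomorphism may shift degrees.

### 2.1. Hochschild complexes

See [L, Chapters 1, 2 and 5]. Put $\bar E=E/k1$ and let
$$P_E=\bigoplus_{p\ge0}E\otimes(s\bar E)^{\otimes p}\otimes E$$
be the normalized bar resolution. It is generated by the *words* $w=[a_1|\cdots|a_p]$, and juxtaposition of words denotes concatenation. With $\epsilon_i=|sa_1|+\dots+|sa_i|$, the differential is
$$\begin{aligned}dw={}&a_1[a_2|\cdots|a_p]+\sum_{i=1}^{p-1}(-1)^{\epsilon_i}[\cdots|a_ia_{i+1}|\cdots]-(-1)^{\epsilon_{p-1}}[a_1|\cdots|a_{p-1}]a_p\\&-\sum_{i=1}^p(-1)^{\epsilon_{i-1}}[\cdots|da_i|\cdots].\end{aligned}\tag{2}$$
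The bimodule $P_E$ is cofibrant, being a direct summand of the unnormalized bar resolution. The augmentation $\varepsilon:P_E\to E$ is a homotopy equivalence of left modules and of right modules.

For bimodules $M$ and $N$, put
$$C^*(E,M)=\operatorname{Hom}_{E^e}(P_E,M),\qquad C(E,N)=N\otimes_{E^e}P_E,\qquad C(E)=C(E,E).$$
Let $b$ be the differential of $C(E,N)$. By (2), the left action of $E$ on $N$ enters $b(m\otimes[a_1|\cdots|a_p])$ only through the term
$$-(-1)^{|sa_p|(|m|+\epsilon_{p-1})}\,(a_p\cdot m)\otimes[a_1|\cdots|a_{p-1}].\tag{3}$$
Connes' operator on $C(E)$ is
$$B(a\otimes w)=\sum_{w=w'w''}(-1)^{|w''|(|sa|+|w'|)}\;1\otimes w''[a]w'.\tag{4}$$
It satisfies $B^2=bB+Bb=0$. Put $D=b+uB$, where $|u|=-2$. With differential $D$, the complexes $C(E)[[u]]$ and $C(E)((u))$ compute negative and periodic cyclic homology.

### 2.2. Cap product

For $f\in C^*(E,M)$ and $m\otimes w\in C(E,N)$, put
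$$f\cap(m\otimes w)=\sum_{w=w'w''}(-1)^{|f||m|}\,\bigl(m\otimes_Ef(w')\bigr)\otimes w''\ \in\ C(E,N\otimes_EM).\tag{5}$$
Deconcatenation $P_E\to P_E\otimes_EP_E$ is a chain map. Hence, if $\xi\in C(E,N)$ is a cycle of degree $n$, the map $-\cap\xi$ commutes with the differentials.

The morphism $\xi^\sharp:\Sigma^nE^!\to N$ is by definition $f\mapsto(1\otimes f)(\xi)$, for $f\in C^*(E,E^e)$. It is the composite of $-\cap\xi$, for $M=E^e$, with the quasi-isomorphism
$$C(E,N\otimes_EE^e)\cong P_E\otimes_EN\longrightarrow N$$
induced by $\varepsilon$. So *if $-\cap\xi$ is a quasi-isomorphism for every $M$, then $\xi^\sharp$ is invertible.*

### 2.3. The Casimir cycle

The bimodules $P_A$ and $\theta$ are cofibrant, perfect, and dual to each other up to a shift. So for every $A$-bimodule $M$, evaluation gives quasi-isomorphisms
$$e:\theta\otimes_{A^e}M\to C^*(A,M),\qquad e':C(A,M)\to\operatorname{Hom}_{A^e}(\theta,M).$$
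Taking $M=P_A$, choose a cycle of degree $n-1$
$$\omega=\sum x\otimes w\ \in\ \theta\otimes_{A^e}P_A=C(A,\theta)$$
such that $e(\omega)$ is homotopic to the identity of $P_A$. Here $x\in\theta$, the word $w$ has all its letters in $A$, and the summation index is suppressed.

For every $M$, the two contractions with $\omega$,
$$\begin{aligned}\operatorname{Hom}_{A^e}(\theta,M)&\to C(A,M),& g&\mapsto g_*\omega=\textstyle\sum g(x)\otimes w,\\ C^*(A,M)&\to\theta\otimes_{A^e}M,& f&\mapsto(1\otimes f)(\omega),\end{aligned}\tag{6}$$
are quasi-isomorphisms. Indeed, they invert $e'$ and $e$ on homology up to sign, because
$$e'(z)_*\omega=\pm(1\otimes e(\omega))(z),\qquad e\bigl((1\otimes f)(\omega)\bigr)=\pm f\circ e(\omega).$$

The isomorphism (1) is $[g]\mapsto[g_*\omega]$. A different sign convention would not affect $\Pi$, since $x\mapsto-x$ identifies the deformations by $\delta$ and $-\delta$.

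### 2.4. Self-duality is automatic

This is due to Van den Bergh [V, Appendix C]. We include an argument for completeness.

Let $E$ be smooth and put $P=P_E$. Dualizing $\xi^\sharp$ corresponds to flipping the factors of $P\otimes_{E^e}P$, whose homology is $HH_*(E)$. The two maps $1\otimes\varepsilon,\ \varepsilon\otimes1:P\otimes_EP\to P$ lift the identity of $E$ and have cofibrant source, so they are homotopic. Applying $E\otimes_{E^e}-$ gives two homotopic quasi-isomorphisms $P\otimes_{E^e}P\to C(E)$, which differ by the flip. So the flip is the identity on homology.

## 3. Proof of the theorem

Since $\theta$ is a cofibrant bimodule, its tensor powers are cofibrant as left and as right $A$-modules. They are the subquotients of the filtration of $\Pi$ by tensor length, which splits if differentials are ignored. Hence $\Pi$ is cofibrant over $A$ on each side, and so also over $k$. Thus §2 applies to $E=\Pi$.

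### Step 1. A triangle of bimodules

Put
$$K=\Pi\otimes_AP_A\otimes_A\Pi,\qquad \Omega=\Pi\otimes_A\theta\otimes_A\Pi,$$
where the middle factor $\theta$ carries $d_\theta$. Thus $K\subset P_\Pi$ is generated by the words with all letters in $A$.

Let $\partial:\Pi\to\Omega$ be the derivation with $\partial A=0$ and $\partial x=1\otimes x\otimes1$ for $x\in\theta$. It commutes with $d$, since $\delta(x)\in A$. Define a bimodule map $q:P_\Pi\to\Sigma\Omega$ by
$$q[a]=s\,\partial a,\qquad q(w)=0\ \text{ if $w$ has length}\ne1.$$
It vanishes on $K$.

**Lemma.** *The map $q$ is a chain map, and the total complex of*
$$K\hookrightarrow P_\Pi\xrightarrow{\ q\ }\Sigma\Omega\tag{7}$$
*is a contractible $\Pi$-bimodule. In particular, $\Pi$ is smooth.*

*Proof.* Consider the sequence
$$0\to\Omega\xrightarrow{\ \alpha\ }\Pi\otimes_A\Pi\to\Pi\to0,\qquad\alpha(1\otimes x\otimes1)=x\otimes1-1\otimes x.\tag{8}$$
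The map $\alpha$ is a chain map because $\delta(x)\otimes1=1\otimes\delta(x)$. To check exactness, ignore the differentials. The part of tensor length $r$ is then $\theta^{\otimes_Ar}$ tensored with the split exact sequence $0\to\mathbb Z^r\to\mathbb Z^{r+1}\to\mathbb Z\to0$, whose first map is $v_j\mapsto v_j-v_{j-1}$ on basis vectors.

We have $\alpha\partial a=a\otimes1-1\otimes a$ for all $a\in\Pi$, since both sides are derivations that agree on $A$ and on $\theta$.

Write $\operatorname{Cone}(\alpha)=(\Pi\otimes_A\Pi)\oplus\Sigma\Omega$, with $d(sz)=\alpha z-s\,dz$. Define a bimodule map $\varphi:P_\Pi\to\operatorname{Cone}(\alpha)$ by $\varphi[\,]=1\otimes1$, and $\varphi(w)=q(w)$ for nonempty words $w$. It is a chain map, since by (2)
$$\begin{aligned}\varphi\,d[a]&=a\otimes1-1\otimes a-s\,\partial da=d\,\varphi[a],\\ \varphi\,d[a|a']&=(-1)^{|a|}s\bigl(a\,\partial a'-\partial(aa')+(\partial a)a'\bigr)=0,\end{aligned}$$
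and $\varphi d$ and $d\varphi$ vanish on all other words. We obtain a commutative diagram
$$\begin{array}{ccccc}K&\longrightarrow&P_\Pi&\xrightarrow{\ q\ }&\Sigma\Omega\\ \big\downarrow&&\big\downarrow{\scriptstyle\varphi}&&\big\Vert\\ \Pi\otimes_A\Pi&\longrightarrow&\operatorname{Cone}(\alpha)&\longrightarrow&\Sigma\Omega\end{array}$$
whose lower row is short exact.

The left vertical map is $1\otimes\varepsilon\otimes1$. It is a quasi-isomorphism because $\Pi$ is cofibrant over $A$ on each side. The map $\varphi$ is a quasi-isomorphism because it is compatible with the quasi-isomorphisms from its source and target to $\Pi$. So the total complex of (7) is acyclic. It is also cofibrant, hence contractible.

Finally, $K$ and $\Omega$ are induced from perfect cofibrant $A$-bimodules. So they are perfect, and therefore so is $P_\Pi$. ∎

### Step 2. Non-degeneracy

Regard $\omega$ as a chain in $C(\Pi)$, by means of $\theta\subset\Pi$. By (4), each word in $B\omega$ consists of one letter $x\in\theta$ and of letters in $A$. The terms in which $x$ comes first, and those in which it comes last, are respectively
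$$\sum1\otimes[x]w\qquad\text{and}\qquad\sum(-1)^{|w||sx|}\,1\otimes w[x].\tag{9}$$

Let $\tau$ be any dg automorphism of $\Pi$ that is the identity on $A$. The complex $C(\Pi,{}_\tau\Pi)$ has the same underlying graded module as $C(\Pi)$. For parts (b) and (c) only $\tau=\mathrm{id}$ is needed.

**Proposition.** *Let $\eta\in C(A)$ be a chain of degree $n$ such that $\xi=B\omega-\eta$ is a cycle in $C(\Pi,{}_\tau\Pi)$. Then $\xi^\sharp:\Sigma^n\Pi^!\to{}_\tau\Pi$ is invertible.*

*Proof.* Let $M$ be a $\Pi$-bimodule. Then ${}_\tau\Pi\otimes_\Pi M={}_\tau M$, and ${}_\tau M=M$ as $A$-bimodules. Applying $\operatorname{Hom}_{\Pi^e}(-,M)$ and ${}_\tau M\otimes_{\Pi^e}-$ to (7) gives the two rows of the diagram
$$\begin{array}{ccccc}\operatorname{Hom}_{A^e}(\Sigma\theta,M)&\xrightarrow{\ q^*\ }&C^*(\Pi,M)&\xrightarrow{\ \text{restriction}\ }&C^*(A,M)\\[2pt] \big\downarrow{\scriptstyle\lambda}&&\big\downarrow{\scriptstyle-\cap\xi}&&\big\downarrow{\scriptstyle\rho}\\[2pt] C(A,M)&\xrightarrow{\ \text{inclusion}\ }&C(\Pi,{}_\tau M)&\xrightarrow{\ q_*\ }&M\otimes_{A^e}\Sigma\theta.\end{array}$$
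By the Lemma, both rows have acyclic total complex. Define
$$\lambda(g)=\sum g(sx)\otimes w,\qquad\rho(f)=\sum(-1)^{|w||sx|}f(w)\otimes sx.$$
These are the two contractions with $s\omega=\sum sx\otimes w$. Up to suspension and the symmetry of the tensor product they are the maps (6), so they are quasi-isomorphisms.

*The left square commutes.* The cochain $q^*g$ vanishes on words of length $\neq1$ and on $[a]$ for $a\in A$. It sends $[x]$ to $g(sx)$. So by (5), only the terms of $\xi$ whose word begins with $x$ contribute to $(q^*g)\cap\xi$. By (9),
$$(q^*g)\cap\xi=\sum g(sx)\otimes w=\lambda(g).$$

*The right square commutes.* The map $q_*$ kills $m\otimes v$ if the word $v$ has length $\ne1$, or if $v=[a]$ with $a\in A$. It sends $m\otimes[x]$ to $m\otimes sx$. So by (5), only the terms of $\xi$ whose word ends with $x$, cut just before $x$, contribute to $q_*(f\cap\xi)$. By (9),
$$q_*(f\cap\xi)=\sum(-1)^{|w||sx|}f(w)\otimes sx=\rho(f|_A).$$

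The diagram therefore induces a morphism of long exact homology sequences. By the five lemma, $-\cap\xi$ is a quasi-isomorphism. Now apply §2.2. ∎

### Step 3. The cycles

The cycle $\gamma=\delta_*\omega\in C(A)$ represents $c$. Since $\omega$ is a cycle in $C(A,\theta)$ and $dx=d_\theta x+\delta(x)$ in $\Pi$, we have
$$b\omega=\gamma\quad\text{in }C(\Pi).\tag{10}$$

*Proof of (c).* Represent $\tilde c$ by a $D$-cycle $\tilde\gamma\in C(A)[[u]]$. Its constant term is homologous to $\gamma$. After adding a $D$-boundary, we may assume that $\tilde\gamma=\gamma+u\gamma_1+u^2\gamma_2+\cdots$. By (10),
$$\tilde\xi:=u^{-1}(D\omega-\tilde\gamma)=(B\omega-\gamma_1)-u\gamma_2-u^2\gamma_3-\cdots$$
lies in $C(\Pi)[[u]]$. The first expression shows that it is a $D$-cycle of degree $n$. Its constant term $B\omega-\gamma_1$ is non-degenerate by the Proposition with $\tau=\mathrm{id}$. So $[\tilde\xi]$ is an $n$-Calabi–Yau structure.

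If $\tilde c$ is exact, then $\tilde\gamma=Dv$ for some $v\in C(A)((u))$. Then $\tilde\xi=D\bigl(u^{-1}(\omega-v)\bigr)$, so $[\tilde\xi]$ is exact. In particular, $\delta=0$ and $\tilde\gamma=0$ give the canonical exact structure $B[\omega]$ on the undeformed completion.

*Proof of (a).* Smoothness was proved in the Lemma. Let $b_\sigma$ be the differential of $C(\Pi,{}_\sigma\Pi)$. By (3), $b_\sigma$ and $b$ agree on $C(A)$ and on all terms whose last letter lies in $A$. The remaining terms of $B\omega$ form the second sum in (9). On these, the Koszul signs in (3) and (9) cancel, so
$$(b_\sigma-b)B\omega=-\sum(\sigma(x)-x)\otimes w=\mu_*\omega.$$
By (10), $bB\omega=-B\gamma$. Hence
$$b_\sigma B\omega=\mu_*\omega-B\gamma.$$
By the definition of $\mu$, the right-hand side equals $b\eta$ for some $\eta\in C(A)$. Thus $B\omega-\eta$ is a $b_\sigma$-cycle, and the Proposition with $\tau=\sigma$ gives $\Sigma^n\Pi^!\cong{}_\sigma\Pi$.

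*Proof of (b).* If $Bc=0$, take $\mu=0$ in (a). The resulting isomorphism is self-dual by §2.4. ∎

## 4. Examples

Let $A$ be the path category of a finite quiver. The empty words and the words $[a]$, for arrows $a$, form a basis of the usual small resolution $P'\subset P_A$.

Let $\theta$ be free on reversed arrows $a^*$ of degree $n-2$ and on loops $t_i$ of degree $n-1$, one at each vertex. Put $d_\theta a^*=0$ and $d_\theta t_i=1_i\sum_a(aa^*-a^*a)1_i$. By (2),
$$\omega=\sum_a a^*\otimes[a]+(-1)^n\sum_i t_i\otimes[\,]$$
is a cycle. It pairs a basis of $\theta$ with a basis of $P'$. So it identifies $\theta$ with $\Sigma^{n-1}A^!$ and is a Casimir cycle. We will use the following relation, which holds in $C(A)$ modulo boundaries:
$$m\otimes[aa']\equiv ma\otimes[a']+a'm\otimes[a].\tag{11}$$

**Example 1 (Ginzburg dg algebras).** Let $n=3$ and let $W$ be a potential. Let $\delta(a^*)$ be the cyclic derivative $\partial W/\partial a$, and put $\delta(t_i)=0$. Then $\Pi$ is the Ginzburg dg category. By (11),
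$$\gamma=\sum_a\frac{\partial W}{\partial a}\otimes[a]\equiv1\otimes[W]=BW.$$
So $c$ has the exact lift $B[W]$. By (c), $\Pi$ has an exact $3$-Calabi–Yau structure over any commutative ring.

**Example 2 (the twist cannot be omitted).** Let $k\ne0$, $n=2$ and $A=k[a]$. Put $\delta(a^*)=0$ and $\delta(t)=h\in k[a]$. Then $\gamma=h$, and $B\gamma\equiv h'\otimes[a]$ by (11). So we may take $\mu(a^*)=h'$ and $\mu(t)=0$. This gives
$$U:=H_0\Pi=k\langle a,a^*\rangle/(a^*a-aa^*-h),\qquad\sigma(a^*)=a^*-h'.$$
The inverse of $\sigma$ is the known Nakayama automorphism of this Ore extension; see [LWW] and [Lo, Theorem 6.13].

Now take $h=a$. If $\Pi$ were $2$-Calabi–Yau, then (a) would give ${}_\sigma U\cong U$ as bimodules, so $\sigma$ would be inner on $U$. But $\sigma$ acts on the commutative quotient $U/(a)=k[a^*]$ by $a^*\mapsto a^*-1$. So $\Pi$ is not $2$-Calabi–Yau, and [K1, Theorem 5.2] cannot hold as printed.

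**Example 3 (part (b) without a lift).** Let $k=\mathbb C$, $n=2$ and $A=U(\mathfrak{sl}_2)$. The algebra $A$ is smooth by the Chevalley–Eilenberg resolution. Complete reducibility of the adjoint action gives $HH_*(A)\cong H_*(\mathfrak{sl}_2,\mathbb C)\otimes Z(A)$. Hence $HH_0(A)\cong Z(A)$ is infinite-dimensional and $HH_1(A)=0$. By (b), $\Pi_2(A,c)$ is $2$-Calabi–Yau for every $c\in HH_0(A)$.

Block [Bl] proved that, in characteristic zero, an $\mathbb N$-filtered algebra with $HH_i(\operatorname{gr}A)=0$ for $i\gg0$ satisfies $HP_*(F_0A)\cong HP_*(A)$. For the Poincaré–Birkhoff–Witt filtration this gives $HP_0(A)=\mathbb C\cdot1$. The map $HC_0^-(A)\to HH_0(A)=HC_0(A)$ factors through $HP_0(A)$. So only the scalar classes $c$ lift to negative cyclic homology, and (b) covers parameters that (c) does not.
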